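\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\title{An Upper Bound on the Rate of Cover-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is $r$-cover-free if none of its members lies in the union of $r$ others. We prove that for every large $r$ the rate of such families is at most $\frac58 r^{-2}\log r$. The bound of D'yachkov and Rykov from 1982 has $2+o(1)$ in place of $\frac58$. We also show that their bound is not tight for any $r\geq 3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a family of subsets of $[n]\triangleq\{1,\ldots,n\}$. It is called \textit{$r$-cover-free} if
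\begin{align*}
X\not\subseteq Y_1\cup\cdots\cup Y_r\qquad\text{for all } X\in\F \text{ and } Y_1,\ldots,Y_r\in\F\setminus\{X\},
\end{align*}
where the $Y_i$ need not be distinct. Let $M(n,r)$ be the largest cardinality of such a family, and define the \textit{rate}
\begin{align*}
R_r\triangleq\limsup_{n\to\infty}\frac1n\log M(n,r).
\end{align*}
Here and below, $\log$ is the binary logarithm. These families were introduced by Kautz and Singleton \cite{KS64} as superimposed codes, and independently by Erd\H{o}s, Frankl and F\"uredi \cite{EFF82,EFF85}. Their incidence matrices are the disjunct matrices of nonadaptive group testing; see \cite{IM} for a survey. The value of $R_r$ is unknown for every $r\geq2$, and we are concerned with bounding it from above.

Different $r$-element subfamilies of an $r$-cover-free family have different unions, which gives $R_r\leq 1/r$. Much more is true. Let $h$ be the binary entropy function, let $h^{-1}$ be its inverse with values in $[0,\frac12]$, and put
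\begin{align*}
f_r(p)\triangleq h(p/r)-p\,h(1/r).
\end{align*}

\begin{theorem}[D'yachkov and Rykov \cite{DR82}, see also \cite{DVPS14}]\label{thm:DR}
Let $D_1=1$ and
\begin{align*}
D_r=\max_{0\leq p\leq1}\min\{(1-p)D_{r-1},\,f_r(p)\},\qquad r\geq2.
\end{align*}
Then $R_r\leq D_r$, and $D_r=(2+o(1))\,r^{-2}\log r$ as $r\to\infty$.
\end{theorem}

Ruszink\'o \cite{Rus94} and F\"uredi \cite{Fur96} gave combinatorial proofs with the larger constants $8$ and $4$. As far as we know, Theorem \ref{thm:DR} has never been improved, and it has remained undecided whether it is tight, either asymptotically or for any single $r\geq2$. We answer this in the negative, both asymptotically and for every $r\geq3$. The plan of the proof has a parallel in the work of Ordentlich and Shayevitz \cite{OS} on multiset-union-free families, as explained in Section \ref{sec:motivation}.

For $0<\eps<1$, let
\begin{align}\label{eq:kappa}
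\kappa(\eps)\triangleq(1+\nu)\log(1+\nu)-\nu\log\nu,\qquad\text{where }\ \nu=\frac12\left(\frac{1}{\sqrt{1-\eps^2}}-1\right).
\end{align}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $r=j+k$, where $1\leq j\leq k$ and $k\geq3$. Then
\begin{align}\label{eq:main}
R_r\leq f_j(js)+\kappa\left(\frac1{3k}\right),\qquad\text{where }\ s=\frac{0.569}{k\left(k-\frac13\right)}.
\end{align}
In particular, $R_r\leq 0.6246\,r^{-2}\log r<\frac58\,r^{-2}\log r$ for all sufficiently large $r$.
\end{theorem}

In a nonadaptive group testing scheme that always identifies up to $d$ defectives among $M$ items, the sets of tests containing the various items form a $(d-1)$-cover-free family \cite{KS64}. Thus, if $d$ is large and $M$ is large in terms of $d$, at least $\frac85\,d^2\log M/\log d$ tests are needed. Theorem \ref{thm:DR} gives this with $\frac12-o(1)$ in place of $\frac85$.

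The bound \eqref{eq:main} is weak for small $r$, where a variant of the argument does better. For $r\geq3$ and $0<p,\tau,\theta<1$, write
\begin{align}\label{eq:mcb}
m=(1-\tau)p,\qquad c=\frac{m^2}{1-\tau p},\qquad b=\frac{m-c}{r-1}+\theta c,
\end{align}
and
\begin{align*}
A&\triangleq h(\tau p)-p\,h(\tau),\\
B&\triangleq h(b)-p\,h(\tau)+(p-b)\,h\left(\frac{\tau p}{p-b}\right)-(m-c)\,h\left(\frac1{r-1}\right)-c\,h(\theta).
\end{align*}

\begin{theorem}\label{thm:small}
For every $r\geq3$ there is a $p\in(0,1)$ such that $R_r\leq(1-p)R_{r-1}$, and $R_r\leq\max\{A,B\}$ for all $\tau,\theta\in(0,1)$.
\end{theorem}

\begin{corollary}\label{cor:strict}
$R_r<D_r$ for every $r\geq3$. For $r\leq 6$ the following bounds hold.
\begin{center}
\begin{tabular}{l|cccc}
$r$ & $3$ & $4$ & $5$ & $6$\\ \hline
$D_r$, to three decimals & $0.199$ & $0.140$ & $0.106$ & $0.083$\\
new upper bound on $R_r$ & $0.184$ & $0.129$ & $0.097$ & $0.077$
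\end{tabular}
\end{center}
\end{corollary}

These results fall short of determining the order of $R_r$. Random constructions give $R_r=\Omega(r^{-2})$ \cite{EFF85,DVPS14}, so a factor of $\log r$ remains open. Nor do we improve the bound $R_2\leq\log\frac54$. We do, however, reduce the question of whether the factor $\log r$ is attained to a question about constant weight codes. For real $\rho>0$, let $P_\rho$ be the rate, defined as above, of families of sets of equal size in which any two members share less than a $1/\rho$ fraction of their elements. Clearly $P_r\leq R_r$, which is the basis of the construction in \cite{KS64}. The next theorem is a partial converse.

\begin{theorem}\label{thm:reduction}
Let $r\geq3$ and $k=\lfloor r/3\rfloor$. Then $\Lambda\triangleq-\ln\left(k^2h^{-1}(R_r)\right)$ is positive, and $R_r\leq P_{k/\Lambda}$. Consequently, $R_r\leq P_\rho$ for some $\rho=\Omega(r/\log\log r)$. Moreover, $R_r=o(r^{-2}\log r)$ if and only if $P_r=o(r^{-2}\log r)$.
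\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

Unless stated otherwise, $r$ is fixed and $n\to\infty$. All families have at least two members. We use the estimate $\log\binom{a}{b}=a\,h(b/a)+O(\log n)$, for $b\leq a\leq n$, without further mention.

\subsection{Motivation}\label{sec:motivation}

A subset of $X\in\F$ is an \textit{own subset} of $X$ if no other member of $\F$ contains it. The known upper bounds rest on the following count.

\begin{lemma}[cf.\ \cite{DR82,EFF85}]\label{lem:own}
Suppose that $U\subseteq X\in\F$ has cardinality $u$ and is not covered by $j$ members of $\F\setminus\{X\}$. Let $q=\lceil u/j\rceil$. Then at least a $1/j$ fraction of the $q$-subsets of $U$ are own subsets of $X$. Hence the number of members of $\F$ that contain such a set $U$ is at most
\begin{align*}
j\binom nq\Big/\binom uq=2^{n(f_j(u/n)+o(1))},
\end{align*}
where the error term is uniform in $u$.
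\end{lemma}
\begin{proof}
Cover $U$ by $j$ of its $q$-subsets, and apply a uniformly random permutation of $U$. Each of the $j$ images is a uniformly random $q$-subset of $U$, and at least one of them is an own subset of $X$. The second claim follows because different members have no own subset in common.
\end{proof}

We note for later use that $f_j$ is increasing on $[0,\frac14]$. Indeed, on this interval
\begin{align*}
jf_j'(p)=\log(j/p-1)-j\,h(1/j)\geq\log(3j)-\log(ej)>0.
\end{align*}

Taking $U=X$ and $j=r$ in Lemma \ref{lem:own} gives the term $f_r(p)$ of Theorem \ref{thm:DR}. In effect, $X$ is cut into $r$ pieces, and for each piece $T$ one looks for another member $Y$ containing it. This is wasteful in two ways. It asks for just one $Y$, although a slightly smaller $T$ lies in exponentially many members. It also gives $Y$ no credit for what it covers outside $T$.

Ordentlich and Shayevitz \cite{OS} found the same two losses in Weldon's bound for the binary adder channel. Their remedy was to shrink the set of coordinates on which one projects, so that the projections acquire exponential multiplicities, and then to apply a nontrivial bound to the resulting subfamilies on the remaining coordinates. Our proof has a similar plan, with different lemmas. The multiplicities are supplied by Lemma \ref{lem:mult}, and the bound on the remaining coordinates by Lemma \ref{lem:packing}. A new difficulty is that the additional elements covered by $Y$ may already be covered by the other $r-1$ members. This is handled by Lemma \ref{lem:exchange}.

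\subsection{A Multiplicity Lemma}

The soft Sauer-Perles-Shelah lemma of \cite{OS} finds a set on which every pattern has high multiplicity. We need only the all-ones pattern, and for this the averaging familiar from the Johnson and Elias bounds is enough.

\begin{lemma}\label{lem:mult}
Fix $j$ and $s>0$ with $js<1$, and let $t=\lfloor sn\rfloor$. Suppose that each $X\in\G$ is assigned a set $U_X\subseteq[n]$ with $|U_X|\geq jt$. Then some $t$-set $T$ is contained in $U_X$ for at least $|\G|\,2^{-n(f_j(js)+o(1))}$ members $X\in\G$.
\end{lemma}
\begin{proof}
A uniformly random $t$-set lies in $U_X$ with probability at least $\binom{jt}{t}/\binom nt$, and $h(s)-js\,h(1/j)=f_j(js)$.
\end{proof}

\subsection{A Packing Lemma}

Among many vectors with the same coordinate sum and the same norm, some two have a large inner product. The first part of the next lemma is the argument of Plotkin and Johnson \cite{Joh62}. The second is a consequence of the bound of Kabatiansky and Levenshtein \cite{KL78}. Both are derived in Section \ref{sec:packing}.

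\begin{lemma}\label{lem:packing}
Let $N\leq n$, and let $v_1,\ldots,v_K\in[0,1]^N$ all have coordinate sum $L$ and squared Euclidean norm $Q$.
\begin{enumerate}
\item[(i)] If $K\geq n+1$, then $\langle v_a,v_b\rangle\geq L^2/N-1$ for some $a\neq b$.
\item[(ii)] Fix $0<\eps<1$ and $\delta>0$. If $K\geq2^{n(\kappa(\eps)+\delta)}$ and $n$ is large enough, then for some $a\neq b$,
\begin{align*}
\langle v_a,v_b\rangle\geq(1-\eps)\frac{L^2}{N}+\eps Q.
\end{align*}
\end{enumerate}
\end{lemma}

\subsection{An Exchange Lemma}

We will apply Lemma \ref{lem:packing} to weighted versions of the members of $\F$. The weights on $X$ come from a well-chosen attempt to cover $X$ by $k$ other members: the fewer times an element is covered, the heavier it is. The proof of the following lemma is given in Section \ref{sec:exchange}.

\begin{lemma}\label{lem:exchange}
There are constants $0.663=\psi_0>\psi_1>\psi_2>\cdots>0$ with the following property. For every family $\F$, every $k\geq1$ and every $X\in\F$, there is a vector $v_X\in\{0,\psi_0,\ldots,\psi_k\}^n$ with support $X$ such that:
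\begin{enumerate}
\item[(i)] The set $U_X\triangleq\{i:v_X(i)=\psi_0\}$ equals $X\setminus(Y_1\cup\cdots\cup Y_k)$ for some $Y_1,\ldots,Y_k\in\F\setminus\{X\}$.
\item[(ii)] For every $Y\in\F\setminus\{X\}$,
\begin{align*}
\sum_{i\in Y}v_X(i)^2\leq\frac1k\sum_{i\notin U_X}\left(v_X(i)+\frac13v_X(i)^2\right).
\end{align*}
\end{enumerate}
\end{lemma}

\subsection{Putting the Lemmas Together}

Let $\eps=\frac1{3k}$ and $t=\lfloor sn\rfloor$. Since $j\leq k$ and $k\geq3$, we have $js\leq0.569/(k-\frac13)<\frac14$. Suppose that \eqref{eq:main} fails. Then for some $\delta>0$ and arbitrarily large $n$ there is an $r$-cover-free family $\F$ on $[n]$ with
\begin{align*}
|\F|\geq2^{n(f_j(js)+\kappa(\eps)+3\delta)}.
\end{align*}

Take $v_X$ and $U_X$ from Lemma \ref{lem:exchange}. The multiset of entries of $v_X$ has at most $(n+1)^{k+1}$ possible values. It is therefore the same for all members of a subfamily $\G$ with
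\begin{align}\label{eq:G}
|\G|\geq2^{n(f_j(js)+\kappa(\eps)+2\delta)}.
\end{align}
In particular, the sets $U_X$ with $X\in\G$ have a common cardinality $u$.

Since $\F$ is $(j+k)$-cover-free, $U_X$ is not covered by $j$ members of $\F\setminus\{X\}$. If $u<jt$, then Lemma \ref{lem:own} and the monotonicity of $f_j$ give $|\G|\leq2^{n(f_j(js)+o(1))}$, contrary to \eqref{eq:G}. Hence $u\geq jt$. By Lemma \ref{lem:mult}, there is a $t$-set $T$ that lies in $U_X$ for at least $2^{n(\kappa(\eps)+\delta)}$ members $X\in\G$.

The vectors $v_X$ of these members are equal to $\psi_0$ on $T$. Their restrictions to $[n]\setminus T$ thus have a common coordinate sum $L$ and a common squared norm $Q$. Lemma \ref{lem:packing}(ii), applied to the restrictions, yields two such members $X\neq Y$ with
\begin{align}\label{eq:lower}
\langle v_X,v_Y\rangle\geq t\psi_0^2+(1-\eps)\frac{L^2}{n}+\eps Q.
\end{align}
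On the other hand, only the coordinates in $X\cap Y$ contribute to this inner product. By the inequality of arithmetic and geometric means, Lemma \ref{lem:exchange}(ii), and the inclusion $T\subseteq U_X\cap U_Y$,
\begin{align}\label{eq:upper}
\langle v_X,v_Y\rangle\leq\frac12\sum_{i\in Y}v_X(i)^2+\frac12\sum_{i\in X}v_Y(i)^2\leq\frac Lk+\eps Q.
\end{align}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, and maximizing over $L$, we obtain
\begin{align*}
t\psi_0^2\leq\frac Lk-(1-\eps)\frac{L^2}{n}\leq\frac{n}{4k^2(1-\eps)}=\frac{n}{4k\left(k-\frac13\right)}.
\end{align*}
As $1/(4\psi_0^2)<0.5688$, this contradicts the definition of $t$ when $n$ is large. This proves \eqref{eq:main}.

Now let $r\to\infty$ and choose $j=\lfloor r/\log r\rfloor$, so that $k=(1-o(1))r$ and $js=\Theta(1/(r\log r))$. From $h(s)\leq s\log(e/s)$ and $j\,h(1/j)\geq\log j$ we get
\begin{align*}
f_j(js)\leq s\log\frac{e}{js}=(0.569+o(1))\frac{\log r}{r^2}.
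\end{align*}
In \eqref{eq:kappa} we have $\nu=(1+o(1))/(36r^2)$, so $\kappa(\eps)=(\frac1{18}+o(1))\,r^{-2}\log r$. Since $0.569+\frac1{18}<0.6246$, the proof is complete. \qed

\section{Proof of Lemma \ref{lem:packing}}\label{sec:packing}

The vector $\sum_av_a$ has coordinate sum $KL$, so its squared norm is at least $K^2L^2/N$ by the Cauchy-Schwarz inequality. Since $Q\leq n$,
\begin{align*}
\frac1{K(K-1)}\sum_{a\neq b}\langle v_a,v_b\rangle\geq\frac{K^2L^2/N-KQ}{K(K-1)}\geq\frac{L^2}{N}-\frac{n}{K-1}.
\end{align*}
This gives (i). For (ii) we use the following result.

\begin{theorem}[Kabatiansky and Levenshtein \cite{KL78}]\label{thm:KL}
For fixed $0<\eps<1$, a set of unit vectors in $\mathbb{R}^n$ whose pairwise inner products are at most $\eps$ has at most $2^{n(\kappa(\eps)+o(1))}$ elements.
\end{theorem}

Let $\bar v_a$ be obtained from $v_a$ by subtracting $L/N$ from every coordinate. Then
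\begin{align*}
\langle\bar v_a,\bar v_b\rangle=\langle v_a,v_b\rangle-L^2/N,\qquad\|\bar v_a\|^2=Q-L^2/N.
\end{align*}
The claim is therefore that $\langle\bar v_a,\bar v_b\rangle\geq\eps\,(Q-L^2/N)$ for some $a\neq b$. This is clear if $Q=L^2/N$, or if two of the vectors coincide. Otherwise it follows from Theorem \ref{thm:KL}, applied to the unit vectors $\bar v_a/\|\bar v_a\|$ in $\mathbb{R}^N\subseteq\mathbb{R}^n$. \qed

\section{Proof of Lemma \ref{lem:exchange}}\label{sec:exchange}

We choose the partial cover of $X$ by maximizing a score that gives diminishing credit for covering an element repeatedly. This device is known in approximation algorithms as non-oblivious local search \cite{KMSV98}, and was applied to coverage problems by Filmus and Ward \cite{FW12}. Our coefficients are chosen to fit Lemma \ref{lem:packing}.

Let $\psi_\ell=1/(\ell+2)$ for $\ell\geq7$, and let
\begin{align*}
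(\psi_0,\ldots,\psi_6)=(0.663,\ 0.3894,\ 0.2776,\ 0.216,\ 0.1767,\ 0.149,\ 0.128).
\end{align*}
This sequence is strictly decreasing, and it satisfies
\begin{align}\label{eq:psi}
\ell\,\psi_{\ell-1}^2\leq\psi_\ell+\tfrac13\psi_\ell^2\qquad\text{for all }\ell\geq1.
\end{align}
For $\ell\geq8$ this follows from $\ell(\ell+2)\leq(\ell+1)^2$. For $\ell\leq7$ the two sides are, to five decimals:
\begin{center}\small
\begin{tabular}{l|ccccccc}
$\ell$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
left & 0.43957 & 0.30326 & 0.23119 & 0.18662 & 0.15611 & 0.13321 & 0.11469\\
right & 0.43994 & 0.30329 & 0.23155 & 0.18711 & 0.15640 & 0.13346 & 0.11523
\end{tabular}
\end{center}

Fix $X\in\F$. Given $Y_1,\ldots,Y_k\in\F\setminus\{X\}$, with repetitions allowed, let $N_i$ be the number of indices $a$ such that $i\in Y_a$. Choose the $k$-tuple so as to maximize the score
\begin{align*}
\sum_{i\in X}\ \sum_{0\leq\ell<N_i}\psi_\ell^2 .
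\end{align*}
Set $v_X(i)=\psi_{N_i}$ for $i\in X$, and $v_X(i)=0$ otherwise. Property (i) is immediate.

To prove (ii), take $Y\in\F\setminus\{X\}$ and an index $a$, and replace $Y_a$ by $Y$. An element $i\in X$ that lies in $Y\setminus Y_a$ raises the score by $\psi_{N_i}^2$. One that lies in $Y_a\setminus Y$ lowers it by $\psi_{N_i-1}^2$. One that lies in both changes it by $0$, which is at least $\psi_{N_i}^2-\psi_{N_i-1}^2$. The total change is not positive, so
\begin{align*}
\sum_{i\in X\cap Y}\psi_{N_i}^2\leq\sum_{i\in X\cap Y_a}\psi_{N_i-1}^2 .
\end{align*}
Average this over $a\in[k]$. Each $i\in X$ appears on the right exactly $N_i$ times, and so by \eqref{eq:psi},
\begin{align*}
\sum_{i\in Y}v_X(i)^2\leq\frac1k\sum_{i\in X\setminus U_X}N_i\,\psi_{N_i-1}^2\leq\frac1k\sum_{i\in X\setminus U_X}\left(\psi_{N_i}+\frac13\psi_{N_i}^2\right).
\end{align*}
This is (ii). \qed

\section{Proof of Theorem \ref{thm:small} and Corollary \ref{cor:strict}}

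When $r$ is small, we cannot afford to fix a partial cover of $X$ before counting own subsets, since this discards too many of them. We instead choose one covering member at random, and count own subsets over all of its choices.

\subsection{The Bound}

Take $r$-cover-free families $\F$ with $|\F|=2^{n(R_r+o(1))}$ along a sequence of values of $n$. At the cost of a factor $n+1$, we may assume that all members have the same cardinality $w$. Passing to a subsequence, $w/n\to p$, and $0<p<1$ because $R_r>0$.

The first inequality is the one used in \cite{DR82}. For a fixed $Y\in\F$, the sets $X\setminus Y$ with $X\neq Y$ are distinct and form an $(r-1)$-cover-free family on $n-w$ points. Hence $R_r\leq(1-p)R_{r-1}$.

Now fix $\tau$ and $\theta$, and assume that $R_r>A$. We show that $R_r\leq B$. Define the integers
\begin{align*}
a=\lfloor\tau w\rfloor,\quad z=\left\lfloor\frac{(w-a)^2}{n-a}\right\rfloor-1,\quad u=w-a-z,\quad q=\left\lceil\frac{u}{r-1}\right\rceil,\quad d=\lfloor\theta z\rfloor.
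\end{align*}
In the notation of \eqref{eq:mcb}, $z/n\to c$, $u/n\to m-c>0$ and $(q+d)/n\to b$.

Call an $a$-subset $T$ of $X\in\F$ \textit{poor for $X$} if no other member contains $T$ together with at least $z$ elements of $X\setminus T$. A given $T$ is poor for at most $n$ members, by Lemma \ref{lem:packing}(i) applied to the characteristic vectors of the sets $X\setminus T$ in $[n]\setminus T$. A given set is an own subset of at most one member. By Markov's inequality, some $X\in\F$ therefore has
\begin{align}\label{eq:few}
\text{at most }\frac{3n}{|\F|}\binom na\text{ poor subsets, and at most }\frac{3}{|\F|}\binom n{q+d}\text{ own $(q+d)$-subsets.}
\end{align}

Fix this $X$, and let $T$ be a uniformly random $a$-subset of it. Since $\binom na/\binom wa=2^{n(A+o(1))}$ and $R_r>A$, the probability that $T$ is poor is at most $\frac12$ for large $n$. For each $T$ that is not poor, fix a member $Y\neq X$ and a $z$-set $Z\subseteq X\setminus T$ with $T\cup Z\subseteq Y$, and put $U=X\setminus(T\cup Z)$. Given such a $T$, let $S$ be the union of a uniformly random $q$-subset of $U$ and an independent uniformly random $d$-subset of $Z$.

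The set $U$ is not covered by $r-1$ members of $\F\setminus\{X\}$. Also, a subset of $X$ that contains an own subset is itself an own subset. So Lemma \ref{lem:own} gives
\begin{align}\label{eq:often}
\Pr(T\text{ is not poor and }S\text{ is an own subset of }X)\geq\frac1{2(r-1)}.
\end{align}
For a fixed $(q+d)$-subset $S_0$ of $X$, the event $S=S_0$ requires $T\cap S_0=\emptyset$. Hence
\begin{align}\label{eq:spread}
\Pr(T\text{ is not poor and }S=S_0)\leq\frac{\binom{w-q-d}{a}}{\binom wa}\cdot\frac1{\binom uq\binom zd}.
\end{align}
Summing \eqref{eq:spread} over the own subsets counted in \eqref{eq:few}, and comparing with \eqref{eq:often}, we find
\begin{align*}
|\F|\leq6(r-1)\,\frac{\binom n{q+d}\binom{w-q-d}{a}}{\binom wa\binom uq\binom zd}=2^{n(B+o(1))}.
\end{align*}
This proves Theorem \ref{thm:small}. \qed

\subsection{Strict Improvement}

Let $p$ be as in Theorem \ref{thm:small}. At $\tau=\frac1r$ and $\theta=\frac1{r-1}$ we have $b=p/r$ and $A=B=f_r(p)$. Note that $\theta<1$, since $r\geq3$. At this point
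\begin{align*}
\frac{\partial B}{\partial\theta}=c\log\frac{(1-b)(m-b)\,\theta}{b\,(p-b)(1-\theta)}=c\log\frac{1-b}{p-b}>0,\qquad\frac{\partial A}{\partial\tau}=p\log\frac{1-\tau p}{p-\tau p}>0.
\end{align*}
Decrease $\theta$ slightly, so that $B<f_r(p)$. Then decrease $\tau$ by so little that this inequality persists. Now $A<f_r(p)$ as well, and hence $R_r<f_r(p)$.

If $R_r\geq D_r$, it follows that $f_r(p)>D_r$ and $(1-p)D_{r-1}\geq(1-p)R_{r-1}\geq D_r$. For a slightly smaller $p$, both $f_r(p)$ and $(1-p)D_{r-1}$ would exceed $D_r$, contradicting its definition. Thus $R_r<D_r$.

\subsection{Numerical Values}

For $r=3$, take $\tau=0.31$ and $\theta=0.2$. Maximizing over $\tau p$ gives
\begin{align*}
A\leq\log\left(1+2^{-h(\tau)/\tau}\right)<0.1837.
\end{align*}
To bound $B$, use the inequality $h(x)\leq-x\log y-(1-x)\log(1-y)$, with $y=\frac1{10}$ in the first term and $y=\frac7{16}$ in the third. Since $b=0.345p-0.3c$, this gives
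\begin{align*}
B\leq0.1521+0.1666\,p-0.4238\,c.
\end{align*}
The inequality $p^2/x\geq2\lambda p-\lambda^2x$, with $x=1-\tau p$ and $\lambda=0.39$, shows that $c\geq0.3938p-0.0725$. Hence $B<0.183$ for every $p$, and $R_3\leq0.184$.

For $r=4,5,6$ in turn we use the parameters below. The last four columns are rounded values at $p=p_0$. The derivative $\partial B/\partial c$ treats $p$ and $c$ as independent variables, whereas $dB/dp$ is taken along the curve $c=c(p)$ of \eqref{eq:mcb}.
\begin{center}
\begin{tabular}{c|ccc|cccc}
$r$ & $p_0$ & $\tau$ & $\theta$ & $A$ & $B$ & $\partial B/\partial c$ & $dB/dp$\\ \hline
4 & 0.30 & 0.230 & 0.11 & 0.1288 & 0.1280 & $-0.33$ & 0.04\\
5 & 0.25 & 0.183 & 0.06 & 0.0964 & 0.0964 & $-0.30$ & 0.08\\
6 & 0.21 & 0.155 & 0.04 & 0.0764 & 0.0753 & $-0.27$ & 0.10
\end{tabular}
\end{center}
If $p\geq p_0$, the claimed bound follows from $R_r\leq(1-p_0)R_{r-1}$. If $p\leq p_0$, it is enough to see that $A$ and $B$ are at most their values at $p_0$. The function $A$ is concave in $p$ and has positive derivative at $p_0$. The function $B$ is jointly concave in $(p,c)$, because $m$ and $b$ are linear in $(p,c)$ and $y\,h(x/y)$ is concave in $(x,y)$. So $B$ lies below its tangent plane at $(p_0,c(p_0))$. Since $c(p)$ is convex and $\partial B/\partial c<0$, the restriction of this plane to the curve is a concave function of $p$. Its derivative at $p_0$ is positive, so its maximum on $[0,p_0]$ is attained at $p_0$. This proves Corollary \ref{cor:strict}. \qed

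\section{Proof of Theorem \ref{thm:reduction}}

Take $r$-cover-free families $\F$ with $|\F|=2^{n(R_r+o(1))}$, and cover each member greedily. That is, let $U_X^0=X$ and $U_X^{i+1}=U_X^i\setminus Y$, where $Y\in\F\setminus\{X\}$ maximizes $|U_X^i\cap Y|$. There is a subfamily $\G$, with $|\G|\geq|\F|/(n+1)^{2k+1}$, on which $u_i=|U_X^i|$ does not depend on $X$ for $0\leq i\leq2k$. Passing to a subsequence, $u_i/n\to x_i$ for each $i$. By the greedy choice,
\begin{align}\label{eq:greedy}
|U_X^i\cap U_Y^i|\leq u_i-u_{i+1}\qquad\text{for all distinct }X,Y\in\G\text{ and all }i<2k.
\end{align}

The set $U_X^{2k}$ is not covered by $k$ members of $\F\setminus\{X\}$. By Lemma \ref{lem:own}, $R_r\leq f_k(x_{2k})\leq h(x_{2k}/k)$, so $x_{2k}\geq k\,h^{-1}(R_r)>0$. Next, \eqref{eq:greedy} and Lemma \ref{lem:packing}(i) give $x_{i+1}\leq x_i-x_i^2$. Thus $1/x_{i+1}\geq1/x_i+1$, and $x_k<1/k$. It follows that
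\begin{align*}
0\leq\ln(x_k/x_{2k})<\Lambda.
\end{align*}
Hence some $i$ with $k\leq i<2k$ satisfies
\begin{align*}
1-\frac{x_{i+1}}{x_i}\leq\ln\frac{x_i}{x_{i+1}}<\frac\Lambda k.
\end{align*}
By \eqref{eq:greedy}, for large $n$ the sets $U_X^i$ with $X\in\G$ are distinct, and any two share less than a $\Lambda/k$ fraction of their elements. This proves that $R_r\leq P_{k/\Lambda}$.

Now let $r\to\infty$. Since $R_r=\Omega(r^{-2})$, we have $h^{-1}(R_r)=\Omega(1/(r^2\log r))$, and so $\Lambda=O(\log\log r)$. Finally, suppose that $R_r\geq\delta r^{-2}\log r$ for some $\delta>0$ and infinitely many $r$. For these $r$ we have $h^{-1}(R_r)=\Omega(r^{-2})$, so $\Lambda$ is bounded. As $P_\rho$ is nonincreasing in $\rho$, there is an $\eta>0$ such that $P_{\lfloor\eta r\rfloor}\geq\delta r^{-2}\log r$ for infinitely many $r$. Thus $P_r$ is not $o(r^{-2}\log r)$. The other implication follows from $P_r\leq R_r$. \qed

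\section{Discussion}

The proofs of Theorems \ref{thm:main} and \ref{thm:small} let each covering member do two jobs. It contains a prescribed piece $T$ of the set being covered, as in the classical argument. Because many members contain $T$, it can also be chosen to cover further elements outside $T$. In \eqref{eq:main}, the first term is the price of $T$ and the second is the price of its multiplicity. This division of the rate is the counterpart of the trade-off in \cite{OS} between the size of a shattered set and the multiplicity with which it is shattered.

There is no reason to believe that the constant in Theorem \ref{thm:main} is optimal. Lowering the order of the bound, however, is equivalent by Theorem \ref{thm:reduction} to doing so for constant weight codes. The case $r=2$ presents a different obstacle. The perturbation in the proof of Corollary \ref{cor:strict} would then start from the endpoint $\theta=1$, where the derivative computation does not apply, and we do not know whether $R_2<\log\frac54$.

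\end{document}
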